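\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\def\MZ{{\mathbb{Z}}}
\def\MQ{{\mathbb{Q}}}
\def\MR{{\mathbb{R}}}
\def\MC{{\mathbb{C}}}
\def\SB{{\mathsf{B}}}
\def\SD{{\mathsf{D}}}
\def\SG{{\mathsf{G}}}
\def\eps{\varepsilon}
\def\fin{\preccurlyeq}
\DeclareMathOperator{\gap}{gap}

\title{Groups acting freely on $\mathbb{Z}^n$-trees\\ cannot be recognized algorithmically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every $n \geq 2$ there is no algorithm which decides whether a torsion-free hyperbolic group, given by a finite presentation, acts freely on a $\MZ^n$-tree. The same is true for regular actions, when $n$ is left unspecified, and when $\MZ^n$ is replaced by $\MR^n$ or by any other non-Archimedean ordered abelian group of finite rank. Each of these classes of groups has an undecidable universal theory. We also show that one cannot decide whether finitely many equalities between translation lengths hold at some point of Outer space.
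\end{abstract}

\tableofcontents

\section{Introduction}

Finitely generated groups acting freely on $\MZ$-trees or on $\MR$-trees are described by explicit lists. For $\MZ^n$-trees and $\MR^n$-trees there are strong structure theorems, but they do not provide a test for the existence of a free action. The purpose of this paper is to show that no such test exists.

\medskip\noindent
{\bf Free actions and their description}.
Let $\Lambda$ be an ordered abelian group. A group is {\em $\Lambda$-free} if it acts freely and without inversions on a $\Lambda$-tree or, equivalently, has a free Lyndon length function in $\Lambda$. The central problem in the program of Alperin and Bass \cite{AB} is to determine which finitely presented groups are $\Lambda$-free.

The $\MZ$-free groups are the free groups. By Rips' theorem \cite{BF2,GLP}, the finitely generated $\MR$-free groups are the free products of free abelian groups and non-exceptional surface groups. Both descriptions are effective for torsion-free hyperbolic groups: they leave finitely many candidates with a given abelianization, and the isomorphism problem is solvable \cite{DG}.

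In the non-Archimedean case, Bass \cite{B} and Guirardel \cite{G} decomposed $\MZ^n$-free and $\MR^n$-free groups along abelian subgroups. Kharlampovich, Myasnikov, Remeslennikov and Serbin \cite{KMRS} characterized the finitely generated groups with a regular free length function in some $\MZ^n$. These groups are built from a free group by HNN-extensions of a special type, in which the associated isomorphisms preserve length. The last condition refers to a length function on the base group, and a presentation does not say which length function to take. So the following effective form of the Alperin--Bass problem remains.

\medskip
{\bf Problem.} {\it Given a finite presentation of a torsion-free hyperbolic group, can one decide whether the group is $\Lambda$-free?}
\medskip

Some assumption like hyperbolicity is needed here. For arbitrary finite presentations the Adian--Rabin theorem gives a negative answer even when $\Lambda = \MZ$.

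\medskip\noindent
{\bf Motivation and earlier work}.
The known results point towards a positive answer. The word, conjugacy, membership and isomorphism problems are solvable for finitely generated $\MZ^n$-free groups (see the survey \cite{KMS}). Each such group is hyperbolic relative to free abelian subgroups \cite{G}, so its universal theory is decidable by Dahmani's extension \cite{Da} of Makanin's theorem \cite{Mak}. Limit groups, which are the main examples of $\MZ^n$-free groups, can be recognized from a presentation and a solution to the word problem, by a theorem of Groves and Wilton \cite{GW}.

The closest negative result is the recent preprint \cite{WE}, which shows that word equations with length constraints over a binary alphabet are undecidable. It realizes an arithmetic predicate through the lengths of the words obtained by repeating a cycle of Nielsen transformations. We also iterate a Nielsen transformation, but we do not use the theorem of \cite{WE}, which does not apply to our problem. We have no constants and no unit of length. Lengths may be real, infinitely large or infinitely small. Finally, the solutions we construct have to be faithful actions, so we cannot impose equations on the generators of the base group. For these reasons our simulation of arithmetic is only approximate, and it has to control its own error.

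\medskip\noindent
{\bf Results}.
The {\em rank} of $\Lambda$ is the number of its non-trivial convex subgroups. We call $\Lambda$ {\em rational} if all its Archimedean factors embed into $\MQ$. Thus $\MZ^n$ and $\MR^n$ have rank $n$, while $\MZ^k$, $\MQ^k$ and $\MZ[t]$ are rational. All these groups are ordered lexicographically.

\begin{theorem}
\label{th:main}
Let $n \geq 2$ and let $S$ be a recursively enumerable set of positive integers. From a positive integer $j$ one can compute a finite presentation of a torsion-free hyperbolic group $G_j$, and a finite set $W_j$ of non-trivial elements of $G_j$, such that the following hold.
\begin{enumerate}
\item[(1)] If $j \in S$ then $G_j$ has a regular free length function in $\MZ^n$.
\item[(2)] If $j \notin S$, and $\Lambda$ is rational or has rank at most $n$, then every homomorphism from $G_j$ to a $\Lambda$-free group kills an element of $W_j$.
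\end{enumerate}
For $n = 2$ the group $G_j$ is a multiple HNN-extension of a free group with cyclic associated subgroups.
\end{theorem}

\begin{corollary}
\label{co:main}
Let $\Lambda$ be a non-Archimedean ordered abelian group which is rational or has finite rank. Let $\mathcal K$ be the class of $\Lambda$-free groups, or the class of groups with a regular free length function in $\Lambda$. Then
\begin{enumerate}
\item[(1)] no algorithm decides, given a finite presentation of a torsion-free hyperbolic group, whether the group belongs to $\mathcal K$;
\item[(2)] the universal theory of $\mathcal K$ in the language of groups is undecidable.
\end{enumerate}
The same holds for the class of groups which have a free (or a regular free) length function in $\MZ^k$ for some $k$.
\end{corollary}

In particular, the criterion of \cite{KMRS} cannot be made effective, even for a single layer of HNN-extensions over a free group. The reason is the following fact about the Outer space of Culler and Vogtmann \cite{CV}. Here $\|g\|$ denotes translation length.

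\begin{theorem}
\label{th:outer}
There is a free group $F$ of finite rank for which the following problem is undecidable. Given $U_1, V_1, \ldots, U_q, V_q \in F$, decide whether $F$ has a free action on a simplicial metric tree with $\|U_i\| = \|V_i\|$ for all $i$. The same holds for free actions on $\MR$-trees.
\end{theorem}

We do not settle the recognition problem for the class of groups which are $\Lambda$-free for some completely arbitrary $\Lambda$. The proof of Lemma \ref{le:growth} breaks down in that generality.

In Section \ref{sec:prelim} we fix notation and introduce length systems, which are systems of linear equations in the lengths of elements of a free group. In Section \ref{sec:periods} we study two such systems. One expresses approximate divisibility. The other describes a word with three periods. The reduction we apply to it is the one behind the three-period Fine--Wilf theorem \cite{CMR}, Arnoux--Rauzy words \cite{AR} and the Rauzy gasket \cite{Le,AS}. In Section \ref{sec:arith} we combine finitely many copies of this system to express the inequality $t\eps^2 \leq x^3$ up to a constant factor, and then encode Diophantine equations. The idea of recovering multiplication from divisibility and a relation of polynomial growth goes back to Kosovskii \cite{Ko}. In Section \ref{sec:hnn} we turn length systems into HNN-extensions and prove the results above.

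\section{Length functions, actions, length systems}
\label{sec:prelim}

\subsection{Ordered abelian groups}

Let $x, y \in \Lambda$ and $x > 0$. We write $y \fin x$ if $-mx \leq y \leq mx$ for some integer $m$. In this case we put
$$(y:x) = \sup\{p/q \mid p, q \in \MZ,\ q > 0,\ px \leq qy\} \in \MR.$$
The map $y \mapsto (y:x)$ is a non-decreasing homomorphism on the convex subgroup $\{y \mid y \fin x\}$. If $y \fin x \fin e$ then $(y:e) = (y:x)(x:e)$. The group $\Lambda$ is rational precisely when all the numbers $(y:x)$ are rational.

For positive $x,y$ we write $x \ll y$ if $y \fin x$ fails. Elements $x_1 \ll \cdots \ll x_n$ generate a copy of $\MZ^n$ with the right lexicographic order. If such a chain is given and $\Lambda$ has rank at most $n$, then the subgroup $\{y \mid y \fin x_1\}$ is Archimedean. An element of $\MZ^k$ has {\em height} $k$ if its last coordinate is non-zero.

\subsection{Length functions and infinite words}

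Our general references are \cite{Ch1} and \cite[Section 2]{KMRS}. Free actions are assumed to be without inversions. Let $H$ act freely on a $\Lambda$-tree with a base point $o$. The functions $|g| = d(o,go)$ which arise in this way are exactly the free Lyndon length functions on $H$ with values in $\Lambda$. Put
$$c(f,g) = \tfrac12\,(|f| + |g| - |f^{-1}g|).$$
This is the length of $[o,fo] \cap [o,go]$. We write $fg = f \circ g$ if $|fg| = |f| + |g|$. The length function is {\em regular} if the median of any three points of the orbit $Ho$ belongs to $Ho$. Equivalently, $Ho$ contains all branch points of the subtree which it spans.

By a theorem of Chiswell \cite{Ch2} (see \cite[Corollary 1]{KMRS}), $H$ has a length-preserving representation by reduced infinite words over the discretely ordered group $\MZ \oplus \Lambda$. In this representation $f \circ g$ is the concatenation of $f$ and $g$, and $c(f,g)$ is the length of their longest common initial segment. For $\alpha \in \Lambda$ with $0 \leq \alpha < |g|$ we denote by $g[\alpha]$ the letter of $g$ which follows the initial segment of length $\alpha$. Thus, for non-trivial $f$ and $g$,
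$$c(f,g) = 0 \iff f[0] \neq g[0].$$

Every $g \neq 1$ translates its axis $A_g$ by an amount $\|g\| > 0$, which depends only on the conjugacy class of $g$. We use the following standard facts (see \cite{AB} and \cite[Chapter 3]{Ch1}). All elements in them are non-trivial.
\begin{enumerate}
\item[(T1)] $|g| = \|g\| + 2d(o,A_g)$ and $\|g\| = |g| - 2c(g,g^{-1})$. For $k \neq 0$ the element $g^k$ has axis $A_g$ and translation length $|k|\,\|g\|$.
\item[(T2)] $\|fg\| = \|fg^{-1}\|$ if and only if $A_f$ and $A_g$ have at most one common point. In this case $\|fg\| = \|f\| + \|g\| + 2d(A_f,A_g)$.
\item[(T3)] If $g_ig_{i+1} = g_i \circ g_{i+1}$ for all $i$ modulo $k$, then $\|g_1 \cdots g_k\| = \sum_i |g_i|$.
\end{enumerate}

\subsection{Length systems}

Choose a basis of a free group and give each basis element a positive weight. Define the length of a reduced word to be the sum of the weights of its letters. We call this a {\em weighted} length function. It is free and regular.

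\begin{defn}
A {\em length system} $\Sigma$ on a finite set $Y$ is a finite set of homogeneous linear equations, with integer coefficients, in the symbols $|g|$, $g \in F(Y)$.

A {\em solution over $\Lambda$} is a homomorphism $\phi$ from $F(Y)$ to a group with a free length function in $\Lambda$, such that $\phi(y) \neq 1$ for all $y \in Y$ and the lengths $|\phi(g)|$ satisfy $\Sigma$.

A {\em weighted solution} is a weighted length function on $F(Y)$ itself, with integer weights, which satisfies $\Sigma$. Its basis need not be $Y$.
\end{defn}

We usually omit $\phi$ from the notation. The conditions $fg = f \circ g$ and $c(f,g) = 0$ are equations of the allowed form. A strict inequality $x < y$ between linear combinations of lengths stands for the equation $x + |p| = y$, where $p$ is a new generator.

Our systems are assembled from blocks. A block has its own generators, and it has parameters, for which we substitute integer linear combinations of lengths of other generators. Every use of a block introduces a new copy of its generators. Hence weighted solutions of the blocks, for the appropriate integer values of the parameters, combine into a weighted solution of the whole system: one takes the union of the weighted bases.

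\section{Periods in infinite words}
\label{sec:periods}

\subsection{Words with three borders}

The block $\SB(\xi;\delta)$ has parameters $\xi = (\xi_1,\xi_2,\xi_3)$ and $\delta > 0$, and generators $w,u_1,u_2,u_3$. With $v_i = u_i^{-1}w$, its equations are
$$w = u_i \circ v_i = (wu_i^{-1}) \circ u_i, \qquad c(v_i,v_k) = 0 \quad (i \neq k),$$
$$|w| = |u_1| + |u_2| + |u_3| + \delta, \qquad \xi_i = 2|u_i| + \delta.$$
So each $u_i$ is both an initial and a terminal segment of $w$, and the three initial occurrences are followed by different letters.

Define $T \in SL_3(\MZ)$ and a piecewise linear function $\gap$ by
$$T\xi = (\xi_1+\xi_2+\xi_3,\ \xi_1,\ \xi_2), \qquad T^{-1}\xi = (\xi_2,\ \xi_3,\ \xi_1-\xi_2-\xi_3),$$
$$\gap(\xi) = \min\{\xi_1-\xi_2,\ \xi_1-\xi_3,\ \xi_2+\xi_3-\xi_1\}.$$
These make sense over every ordered abelian group, and they commute with non-decreasing homomorphisms.

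\begin{lemma}
\label{le:gap}
If $\SB(\xi;\delta)$ has a solution over $\Lambda$ then $\gap(T^{-k}\xi) < \delta$ for every $k \geq 0$.
\end{lemma}
\begin{proof}
Fix $\delta$. Call $\eta \in \Lambda^3$ {\em realizable} if $\eta_i = 2\ell_i + \delta$ with $\ell_i \geq 0$, and there is an assignment of letters $w[\alpha]$, for $0 \leq \alpha < \ell = \ell_1+\ell_2+\ell_3+\delta$, such that $w[\ell_1], w[\ell_2], w[\ell_3]$ are pairwise different and
$$w[\alpha] = w[\alpha + \ell - \ell_i] \qquad (0 \leq \alpha < \ell_i,\ i = 1,2,3).$$
The vector $\xi$ is realizable. If $\eta$ is realizable and $\ell_1 > \ell_2, \ell_3$, then
\begin{equation}
\label{eq:border}
w[\alpha] = w[\alpha + \ell - \ell_i] = w[\alpha + \ell_1 - \ell_i] \qquad (0 \leq \alpha < \ell_i,\ i = 2,3).
\end{equation}

{\bf Claim 1.} If $\eta$ is realizable then $\gap(\eta) < \delta$.

Otherwise $\ell_1 > \ell_2, \ell_3$ and $\alpha = \ell_2 + \ell_3 - \ell_1 \geq 0$. Since $\alpha < \ell_2, \ell_3$, from (\ref{eq:border}) we get $w[\ell_3] = w[\alpha] = w[\ell_2]$, a contradiction.

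\smallskip
{\bf Claim 2.} If $\eta$ is realizable and $\eta_1 - \eta_2 - \eta_3 \geq \delta$ then $T^{-1}\eta$ is realizable.

Put $p = \ell - \ell_1 = \ell_2 + \ell_3 + \delta$. Then $\eta_1 - \eta_2 - \eta_3 = 2(\ell_1 - p) + \delta$, so $\ell_1 \geq p$. Restrict $w$ to $0 \leq \alpha < \ell_1$ and use the numbers $\ell_2$, $\ell_3$, $\ell_1 - p$, whose sum is $\ell_1 - \delta$. The required identities are (\ref{eq:border}) and $w[\alpha] = w[\alpha+p]$. The three letters are different because $w[\ell_1 - p] = w[\ell_1]$.

\smallskip
Now suppose that $\eta = T^{-k}\xi$ has $\gap(\eta) \geq \delta$. Then
$$\eta_3 = (\eta_1 - \eta_2) + (\eta_2 + \eta_3 - \eta_1) \geq \delta,$$
and similarly $\eta_2 \geq \delta$, so $\eta_1 \geq \delta$ too. Hence all coordinates of $\eta, T\eta, \ldots, T^k\eta$ are at least $\delta$. Applying Claim 2 $k$ times, starting from $\xi$, we see that $\eta$ is realizable. This contradicts Claim 1.
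\end{proof}

\begin{lemma}
\label{le:seed}
Let $\xi \in \MZ^3$ and $\delta \in \MZ$. Suppose that the four numbers
\begin{equation}
\label{eq:seed}
\xi_3 - \delta, \qquad \xi_2 + \xi_3 - \xi_1 + \delta, \qquad \xi_1 - 2\xi_2 + \delta, \qquad \xi_2 - 2\xi_3 + \delta
\end{equation}
are positive and even. Then $\SB(T^k\xi;\delta)$ has a weighted solution for every $k \geq 0$.
\end{lemma}
\begin{proof}
Give letters $y_0,y_1,y_2,y_3$ the halves of the numbers (\ref{eq:seed}) as weights, in this order. It is enough to find a basis $w,u_1,u_2,u_3$ of $F(y_0,y_1,y_2,y_3)$ which satisfies the equations. For $k = 0$ take
$$u_3 = y_0, \qquad u_2 = u_3y_3u_3, \qquad u_1 = u_2y_2u_2, \qquad w = u_1y_1u_1.$$
This is a basis, $v_i$ begins with $y_i$, and one computes $2|u_i| = \xi_i - \delta$ and $2|w| = \xi_1+\xi_2+\xi_3-\delta$.

To pass from $k$ to $k+1$, replace $(w,u_1,u_2,u_3)$ by the basis $(w',w,u_1,u_2)$, where
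$$w' = wu_3^{-1}w = w \circ v_3 = (wu_3^{-1}) \circ w.$$
There is no cancellation here, since all the factors are positive words. The words $w,u_1,u_2$ are initial and terminal segments of $w'$. Their initial occurrences are followed by $v_3$, $v_1v_3$, $v_2v_3$, which begin with different letters. Finally, $|w'| = |w| + |u_1| + |u_2| + \delta$ and $2|w| + \delta = \sum_i (2|u_i| + \delta)$.
\end{proof}

\subsection{Approximate divisibility}

The block $\SD(x,y,\eps)$ has positive parameters $x,y,\eps$ and generators $r,g_1,g_2,z_1,z_2$. With $f_i = z_i^{-1}g_iz_i$, its equations are
$$|g_i| = x, \qquad |z_i| = y - \eps, \qquad |r| = x - 2\eps,$$
$$g_i = r \circ (r^{-1}g_i), \qquad g_iz_i = g_i \circ z_i = z_i \circ f_i, \qquad c(f_1,f_2) = 0.$$

\begin{lemma}
\label{le:div}
\begin{enumerate}
\item[(1)] If $\SD(x,y,\eps)$ has a solution over $\Lambda$ and $y \fin x$, then $-\eps \leq y - qx \leq \eps$ for some integer $q \geq 1$.
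\item[(2)] For all integers $x \geq 3$ and $q \geq 1$, the block $\SD(x,qx,1)$ has a weighted solution.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $y - \eps = (q-1)x + \rho$, where $q \geq 1$ is an integer and $0 \leq \rho < x$. The word $w_i = g_i \circ z_i = z_i \circ f_i$ satisfies $w_i[\alpha + x] = z_i[\alpha] = w_i[\alpha]$ for $0 \leq \alpha < y - \eps$. Therefore
$$f_i[0] = w_i[y-\eps] = w_i[\rho] = g_i[\rho].$$
If $\rho < |r|$ then $f_1[0] = r[\rho] = f_2[0]$, which is impossible. So $x - 2\eps \leq \rho < x$, and the statement follows.

(2) Take a letter $r$ of weight $x - 2$ and letters $p_1,p_1',p_2,p_2'$ of weight $1$. Put $g_i = rp_ip_i'$ and $z_i = g_i^{q-1}rp_i$. Then $r,g_1,g_2,z_1,z_2$ is a basis, $f_i = p_i'rp_i$, and all the equations hold.
\end{proof}

\section{Arithmetic in length systems}
\label{sec:arith}

The goal of this section is the following result.

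\begin{theorem}
\label{th:system}
Let $S$ be a recursively enumerable set of positive integers. There are a finite set $Y$ and a computable sequence of length systems $\Sigma_j$ on $Y$ such that
\begin{enumerate}
\item[(1)] if $j \in S$ then $\Sigma_j$ has a weighted solution;
\item[(2)] if $\Sigma_j$ has a solution over an Archimedean or rational group $\Lambda$, then $j \in S$.
\end{enumerate}
\end{theorem}

\subsection{The cubic norm}

The characteristic polynomial $X^3 - X^2 - X - 1$ of $T$ is irreducible over $\MQ$. It has a real root $\beta = 1.8392\ldots$ and complex roots $\theta, \bar\theta$, with $\beta|\theta|^2 = 1$. For $\xi \in \MR^3$ put
$$P(\xi) = \beta\xi_1 + (\beta^2-\beta)\xi_2 + \xi_3, \qquad Q(\xi) = \theta\xi_1 + (\theta^2-\theta)\xi_2 + \xi_3.$$
Then $P(T\xi) = \beta P(\xi)$, $Q(T\xi) = \theta Q(\xi)$, and $(P,Q) : \MR^3 \to \MR \times \MC$ is a linear isomorphism. The coefficients of $P$ are positive. The kernel of $Q$ is spanned by $(\beta^2,\beta,1)$, so it contains no non-zero rational vector. Put
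$$N(\xi) = P(\xi)|Q(\xi)|^2, \qquad \omega(\xi) = Q(\xi)/P(\xi) \quad (\mbox{if } P(\xi) > 0).$$
The cubic form $N$ is $T$-invariant, and $T$ multiplies $|\omega|$ by $\rho = |\theta|/\beta < 1$.

A {\em multiplier} is a polynomial $\mu \in \MZ[X]$ with $\mu(\beta) > 0$. We write $\mu\xi$ for $\mu(T)\xi$ and put $\omega_\mu = \mu(\theta)/\mu(\beta)$. Then
$$\omega(\mu\xi) = \omega_\mu\,\omega(\xi), \qquad N(\mu\xi) = \det\mu(T) \cdot N(\xi),$$
and $\det \mu(T) = \mu(\beta)|\mu(\theta)|^2$ is a positive integer. The pairs $(\mu(\beta),\mu(\theta))$ with $\mu \in \MQ[X]$ are dense in $\MR \times \MC$. Clearing denominators, we see that the numbers $\omega_\mu$ are dense in $\MC$.

\begin{lemma}
\label{le:cover}
There are a finite set $M$ of multipliers and a constant $c_1 > 0$ with the following property. If $\xi \in \MR^3$ has non-negative coordinates and $Q(\xi) \neq 0$, then
$$\gap(T^{-k}\mu\xi) \geq c_1 N(\xi)^{1/3}$$
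for some $\mu \in M$ and $k \geq 0$.
\end{lemma}
\begin{proof}
On the half-space $P > 0$ the quotient $\gap(\eta)/P(\eta)$ is a continuous function of $\omega(\eta)$. It is positive for $\eta = (4,3,2)$. Hence there is an open disc $\Delta \subset \MC$ on which it has a positive lower bound. Since $N = P^3|\omega|^2$ and $\Delta$ is bounded, there is $c_1 > 0$ such that
$$\gap(\eta) \geq c_1N(\eta)^{1/3} \quad \mbox{whenever } P(\eta) > 0 \mbox{ and } \omega(\eta) \in \Delta.$$

Let $R$ be an upper bound for $|\omega|$ on non-zero vectors with non-negative coordinates. By density, the open sets $\omega_\mu^{-1}\Delta$ cover the compact annulus $\{z \in \MC \mid \rho R \leq |z| \leq R\}$. Let $M$ index a finite subcover.

Given $\xi$, we have $0 < |\omega(\xi)| \leq R$, so $\omega(T^{-k}\xi)$ lies in the annulus for some $k \geq 0$. Then for some $\mu \in M$ the vector $\eta = T^{-k}\mu\xi$ has $\omega(\eta) \in \Delta$. It remains to note that $P(\eta) > 0$ and $N(\eta) \geq N(\xi)$.
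\end{proof}

\begin{lemma}
\label{le:near}
There are $r_0, c_2 > 0$ with the following property. If $\eta \in \MZ^3$, $P(\eta) > 0$ and $|\omega(\eta)| \leq r_0$, then $\SB(6\eta;\delta)$ has a weighted solution for some positive integer $\delta \leq c_2N(\eta)^{1/3}$.
\end{lemma}
\begin{proof}
For $\xi = (\beta^2,\beta,1)$ and $\delta = 2\xi_3/3$ the numbers (\ref{eq:seed}) are approximately $0.33$, $0.12$, $0.37$, $0.51$. So we can choose $r_0$ such that every $\xi$ with $P(\xi) > 0$ and $|\omega(\xi)| \leq r_0$ has positive coordinates and makes the numbers (\ref{eq:seed}) positive for $\delta = 2\xi_3/3$.

Since $\eta$ is a non-zero integer vector, $\omega(\eta) \neq 0$. Choose $k \geq 0$ such that $\xi = T^{-k}\eta$ satisfies $\rho r_0 < |\omega(\xi)| \leq r_0$. Lemma \ref{le:seed} applies to $6\xi$ and $\delta = 4\xi_3$, and gives a weighted solution of $\SB(6\eta;\delta)$. Finally, $\delta \leq 4P(\xi)$ and $N(\eta) = N(\xi) \geq (\rho r_0)^2P(\xi)^3$.
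\end{proof}

\subsection{A relation of polynomial growth}

Let $L$ be a positive integer, to be fixed in the next lemma. The block $\SG(t,\eps,x)$ has positive parameters $t,\eps,x$. It has three generators, whose lengths form a vector $\xi$, and it contains the inequality $t < \xi_3$. Further, for each $\mu \in M$ and each of the two vectors
$$\zeta = \xi, \qquad \zeta = \xi + (0,0,\eps),$$
it has a generator of length $\delta_{\mu,\zeta}$, and it contains
$$\SB(6\mu\zeta;\delta_{\mu,\zeta}), \qquad \delta_{\mu,\zeta} < Lx.$$

\begin{lemma}
\label{le:growth}
There are positive integers $L$ and $K$ such that the following hold.
\begin{enumerate}
\item[(1)] If $t,\eps,x$ are positive integers, $\eps \leq x$ and $t\eps^2 \leq x^3$, then $\SG(t,\eps,x)$ has a weighted solution.
\item[(2)] Suppose $\SG(t,\eps,x)$ has a solution over an Archimedean or rational group $\Lambda$. Then $t \fin x$ and $\eps \fin x$. Moreover, for every $e > 0$ with $x \fin e$,
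$$(t:e)\,(\eps:e)^2 \leq K\,(x:e)^3.$$
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose $D \geq 1$ so large that $2|\omega_\mu|/D \leq r_0$ for all $\mu \in M$, and that every vector with $P > 0$ and $|\omega| \leq 2/D$ has all its coordinates greater than $P/D$. The latter is possible because $(\beta^2,\beta,1)$ has positive coordinates.

Put $t_1 = x^3/\eps^2$. Then $t_1 \geq t$ and $t_1 \geq \eps$. Choose $k \geq 0$ with $Dt_1 \leq \beta^k < 2Dt_1$ and put $\xi = T^k(0,0,1)$. We have $P(\xi) = \beta^k$ and $|Q(\xi)| \leq 1$. Hence both vectors $\zeta$ satisfy
$$Dt_1 \leq P(\zeta) \leq 3Dt_1, \qquad |Q(\zeta)| \leq 2\eps,$$
and so
$$|\omega(\zeta)| \leq 2/D, \qquad N(\zeta) \leq 12Dx^3.$$
In particular, all coordinates of $\xi$ are greater than $t$. By Lemma \ref{le:near}, each block $\SB(6\mu\zeta;\delta_{\mu,\zeta})$ has a weighted solution with
$$\delta_{\mu,\zeta} \leq c_2\,(12D\det\mu(T))^{1/3}\,x.$$
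We fix $L$ greater than all these coefficients of $x$.

\smallskip
(2) Let $\zeta$ be one of the two vectors. Put $m = \max\{x,\zeta_1,\zeta_2,\zeta_3\}$ and denote $(y:m)$ by $\hat y$. If $Q(\hat\zeta) \neq 0$ then Lemmas \ref{le:cover} and \ref{le:gap} give $\mu \in M$ and $k \geq 0$ with
$$6c_1N(\hat\zeta)^{1/3} \leq \gap(6T^{-k}\mu\hat\zeta) \leq \hat\delta_{\mu,\zeta} \leq L\hat x.$$
Thus, with $K_0 = (L/6c_1)^3$,
\begin{equation}
\label{eq:norm}
N(\hat\zeta) \leq K_0\,\hat x^3.
\end{equation}
This inequality is also true if $Q(\hat\zeta) = 0$.

We claim that $\hat x > 0$. This is clear if $\Lambda$ is Archimedean or $m = x$. Otherwise $\hat\zeta$ is a non-zero rational vector with non-negative coordinates. Then $N(\hat\zeta) > 0$, and the claim follows from (\ref{eq:norm}).

So $\zeta_i \fin x$ for both vectors $\zeta$ and all $i$, and therefore $t \fin x$ and $\eps \fin x$. Denote $(y:x)$ by $\tilde y$. By homogeneity, (\ref{eq:norm}) becomes $N(\tilde\zeta) \leq K_0$. Since $P(\tilde\zeta) \geq \tilde t$, we get $\tilde t\,|Q(\tilde\zeta)|^2 \leq K_0$ for both vectors. The two numbers $Q(\tilde\zeta)$ differ by $\tilde\eps$, so one of them has absolute value at least $\tilde\eps/2$. Hence $\tilde t\,\tilde\eps^2 \leq 4K_0$. Take an integer $K \geq 4K_0$ and multiply by $(x:e)^3$.
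\end{proof}

\subsection{Encoding Diophantine sets}

We fix $L$ and $K$ as in Lemma \ref{le:growth}. The next lemma is a version of the idea of \cite{Ko} in which the growth relation is known only up to a constant.

\begin{lemma}
\label{le:dioph}
Let $S$ be a recursively enumerable set of positive integers. There is a finite system $\Phi$ of conditions of the forms
$$x_i = 1, \qquad x_i + x_k = x_l, \qquad x_i \mid x_k, \qquad x_i \lhd x_k$$
on positive integers $x_1, \ldots, x_s$, with the following properties.
\begin{enumerate}
\item[(1)] If $j \in S$ then $\Phi$ has a solution with $x_1 = j$ when $x \lhd y$ is read as $x \leq y^3$.
\item[(2)] Every solution of $\Phi$, when $x \lhd y$ is read as $x \leq 16Ky^3$, has $x_1 \in S$.
\end{enumerate}
\end{lemma}
\begin{proof}
With auxiliary variables, conditions of the first two forms express all linear equations and inequalities with integer coefficients. Put $m_0 = 96K$ and consider the conditions
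$$m > m_0, \qquad z > 9, \qquad z \lhd m, \qquad (m+i) \mid (z - i^2) \quad (i = 0,1,2,3).$$
For $m > m_0$ they are satisfied by $z = m^2$, in either reading. Conversely, they imply that $z - m^2$ is divisible by
$${\rm lcm}(m,m+1,m+2,m+3) \geq m^4/6 > 16Km^3.$$
Since $z$ and $m^2$ both lie between $1$ and $16Km^3$, we get $z = m^2$.

Taking $m = x + m_0$ we can express $x^2$ for every $x \geq 1$, and then products by means of $(x+y)^2 = x^2 + y^2 + 2xy$. These expressions are correct in both readings. By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, $S$ is the set of values of $x_1$ in the positive integer solutions of some polynomial equation. Writing this equation in terms of sums and products gives $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:system}]
Take generators whose lengths we denote by $e$, $t$, $\eps$, $\eps_1$, $x_1, \ldots, x_s$. The length $e$ serves as the unit and $\eps$ as the permitted error. The system $\Sigma_j$ consists of
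\begin{enumerate}
\item[(a)] $t > 6^4K^5e$, \ $\SG(t,\eps_1,e)$ and $\SG(t,\eps,\eps_1)$;
\item[(b)] $x_i < t$ and $\SD(e,x_i,\eps)$ for every $i$;
\item[(c)] for each condition of $\Phi$, according to its form,
$$x_i = e, \qquad x_i + x_k = x_l, \qquad \SD(x_i,x_k,\eps), \qquad \mbox{or} \qquad \SG(x_i,e,x_k);$$
\item[(d)] $x_1 = je$.
\end{enumerate}
The set $Y$ of all generators involved does not depend on $j$.

\smallskip
(1) Let $n_1 = j, n_2, \ldots, n_s$ be a solution of $\Phi$ as in Lemma \ref{le:dioph}(1). Choose an integer $\nu$ greater than $6^4K^5$ and all $n_i$, and put
$$\eps = 1, \qquad \eps_1 = \nu^2, \qquad e = \nu^3, \qquad t = \nu^4, \qquad x_i = n_ie.$$
The linear conditions hold. We have $t\eps_1^2 \leq e^3$, $t\eps^2 \leq \eps_1^3$ and $\eps \leq \eps_1 \leq e \leq x_k$. Also, $n_i \leq n_k^3$ implies $x_ie^2 \leq x_k^3$. So all the blocks have weighted solutions by Lemmas \ref{le:div}(2) and \ref{le:growth}(1).

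\smallskip
(2) Consider a solution over $\Lambda$. By (a) and Lemma \ref{le:growth}(2) we have $t,\eps_1,\eps \fin e$, and hence $x_i \fin e$ for all $i$. Denote $(y:e)$ by $\bar y$. The same lemma gives $\bar t\,\bar\eps_1^2 \leq K$ and $\bar t\,\bar\eps^2 \leq K\bar\eps_1^3$. Therefore
$$(\bar t\,\bar\eps)^4 \leq \bar t^{\,2}K^2\bar\eps_1^6 \leq K^5/\bar t \leq 6^{-4}.$$
Since $\bar t \geq 1$, we obtain
\begin{equation}
\label{eq:error}
\bar\eps \leq \bar t\,\bar\eps \leq 1/6.
\end{equation}
By (b) and Lemma \ref{le:div}(1) there are positive integers $n_i$ with $|\bar x_i - n_i| \leq \bar\eps$. We check that they satisfy $\Phi$ in the reading of Lemma \ref{le:dioph}(2).

The conditions of the first two forms, and the equality $n_1 = j$, hold up to an error of at most $3\bar\eps < 1$. So they hold exactly.

Suppose $\Phi$ contains $x_i \mid x_k$. Since $\bar x_i \geq 5/6$, we have $x_k \fin x_i$. By Lemma \ref{le:div}(1), $|\bar x_k - q\bar x_i| \leq \bar\eps$ for some integer $q \geq 1$. Here $q \leq \frac65(\bar t + \frac16) \leq 2\bar t$, so by (\ref{eq:error})
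$$|n_k - qn_i| \leq (q+2)\bar\eps \leq 4\bar t\,\bar\eps < 1.$$
Hence $n_k = qn_i$.

Suppose $\Phi$ contains $x_i \lhd x_k$. Then $\bar x_i \leq K\bar x_k^3$ by Lemma \ref{le:growth}(2), and
$$n_i \leq 2\bar x_i \leq 2K(2n_k)^3 = 16Kn_k^3.$$
It follows that $j = n_1 \in S$.
\end{proof}

\section{Free actions of HNN-extensions}
\label{sec:hnn}

A relation $s^{-1}Us = V$ forces $\|U\| = \|V\|$ in every action. In this section we show that such relations are enough to select a base point, to impose any length system, and to make the lengths in this system infinitely small compared with other lengths in the group.

\subsection{From lengths to translation lengths}

Consider the following pairs of words in the letters $a,b$:
\begin{equation}
\label{eq:pairs}
(ab,\ ab^{-1}), \qquad (a^2b,\ ab^2), \qquad (a^3b^2,\ a^2bab).
\end{equation}

\begin{lemma}
\label{le:base}
Let $a,b$ be non-trivial elements of a group acting freely on a $\Lambda$-tree. Suppose that in each pair (\ref{eq:pairs}) the two elements have the same translation length. Then $\|a\| = \|b\|$, and $A_a \cap A_b$ is a single point.
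\end{lemma}
\begin{proof}
By (T2), the first pair shows that the axes have at most one common point, and then the second pair shows that $\|a\| = \|b\|$. Denote this length by $\lambda$ and the distance between the axes by $d$. By (T2), $\|a^3b^2\| = 5\lambda + 2d$. Take as the base point the point of $A_a$ nearest to $A_b$. Then $|a| = \lambda$, $|b| = \lambda + 2d$, and there is no cancellation in $ab$ or $ba$. By (T3), $\|a^2bab\| = 5\lambda + 4d$. So the third pair gives $d = 0$.
\end{proof}

\begin{prop}
\label{pr:pairs}
From a length system $\Sigma$ on a non-empty set $Y$ one can compute a finite list of pairs $(U_i,V_i)$ in $F = F(Y) \ast F(a,b)$, which includes (\ref{eq:pairs}), and a finite set $W \subset F - \{1\}$, which contains $a$ and $b$, with the following properties.
\begin{enumerate}
\item[(1)] The elements $U_i, V_i$ generate pairwise non-conjugate maximal cyclic subgroups of $F$.
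\item[(2)] If $\Sigma$ has a weighted solution, then $\|U_i\| = \|V_i\|$ for all $i$ for some weighted length function $F \to \MZ$.
\item[(3)] Let $H$ act freely on a $\Lambda$-tree. Let $\phi : F \to H$ be a homomorphism such that $1 \notin \phi(W)$ and $\|\phi(U_i)\| = \|\phi(V_i)\|$ for all $i$. Then, for a suitable base point, the restriction of $\phi$ to $F(Y)$ is a solution of $\Sigma$, and $\sum_{y \in Y}|\phi(y)| = \|\phi(a)\|$.
\end{enumerate}
\end{prop}
\begin{proof}
Write each equation of $\Sigma$ in the form
\begin{equation}
\label{eq:sum}
|g_1| + \cdots + |g_k| = |g'_1| + \cdots + |g'_l|,
\end{equation}
where all the elements are non-trivial and repetitions are allowed. Adding equal terms to both sides, we may assume $k,l \geq 2$. Let $Y = \{y_1,\ldots,y_r\}$. Let $W_0$ consist of $Y$ and the elements occurring in these equations, and put $W = W_0 \cup \{a,b\}$. The list consists of (\ref{eq:pairs}) and the following pairs:
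\begin{enumerate}
\item[(a)] $(p^mgqg^{-1},\ p^mgq^{-1}g^{-1})$ for all $g \in W_0$ and $p,q \in \{a,b\}$;
\item[(b)] $(a^mgag^{-1},\ p^mgqg^{-1})$ for all $g \in W_0$ and $p,q \in \{a,b\}$ with $(p,q) \neq (a,a)$;
\item[(c)] $(a^{m+l}g_1\,ag_2 \cdots ag_k,\ \ a^{m+k}g'_1\,a^{-1}g'_2 \cdots a^{-1}g'_l)$ for each equation (\ref{eq:sum});
\item[(d)] $(a^my_1\,ay_2 \cdots ay_r,\ \ a^{m+r-1}b)$.
\end{enumerate}
The integer $m$ is chosen anew for each pair, greater than $3$ and than all exponents of $a$ and $b$ used before.

\smallskip
(1) The six words in (\ref{eq:pairs}) have primitive images in the abelianization. These images are distinct up to sign, except for the last two words, which are not cyclic permutations of each other. Every other word in the list is cyclically reduced. It begins with a power of $a$ or $b$ with exponent greater than $3$, and all its other syllables in $a$ and $b$ have exponent $\pm 1$. So it is not a proper power, and it is not conjugate to the inverse of a word in the list. It can be conjugate to a word in the list only if the two words coincide, and by construction all the words are different.

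\smallskip
(2) Extend the weighted solution by giving both $a$ and $b$ the weight $\sum_y |y|$. The translation length of each word in the list is then the sum of the lengths of its displayed factors, and the equalities follow.

\smallskip
(3) We omit $\phi$. By Lemma \ref{le:base}, $\|a\| = \|b\| = \lambda$ and $A_a \cap A_b = \{o\}$. Take $o$ as the base point.

Let $g \in W_0$. The axis of $gqg^{-1}$ is $gA_q$. By (T2), the pairs (a) and (b) show that the four distances $d(A_p,gA_q)$ are equal. Since $A_a \cap A_b = \{o\}$, there is $p \in \{a,b\}$ with $A_p \cap [o,go] = \{o\}$. Similarly, there is $q$ with $gA_q \cap [o,go] = \{go\}$. For this choice $d(A_p,gA_q) = |g|$. Hence $d(A_a,gA_a) = |g|$, so $[o,go]$ meets $A_a$ and $gA_a$ only in its endpoints. In other words, there is no cancellation in $a^{\pm 1}g$ or $ga^{\pm 1}$.

Now (T3) shows that the elements in (c) have translation lengths
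$$(m+k+l-1)\lambda + \sum_i|g_i| \qquad \mbox{and} \qquad (m+k+l-1)\lambda + \sum_i|g'_i|.$$
This gives (\ref{eq:sum}). In the same way (d) gives $\sum_y|y| = \lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:outer}]
Let $S$ be recursively enumerable and not recursive. Apply Proposition \ref{pr:pairs} to the systems $\Sigma_j$ of Theorem \ref{th:system}. The group $F$ does not depend on $j$. If $j \in S$, the equalities hold for the action of $F$ on a Cayley tree with weighted edges. Conversely, if they hold for a free action on an $\MR$-tree, then $\Sigma_j$ has a solution over $\MR$, and so $j \in S$.
\end{proof}

\subsection{Stable letters}

The third pair in (\ref{eq:pairs}) has another use: an element which conjugates one of its members to the other must be infinitely long.

\begin{lemma}
\label{le:jump}
In the situation of Lemma \ref{le:base}, let $\tau$ be an element of the group such that $\tau^{-1}a^3b^2\tau = a^2bab$. Then $\|a\| \ll \|\tau\|$.
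\end{lemma}
\begin{proof}
Put $\lambda = \|a\|$, $U = a^3b^2$ and $V = a^2bab$. Take the common point $o$ of $A_a$ and $A_b$ as the base point. Then $a,b,a^{-1},b^{-1}$ are infinite words of length $\lambda$ with four different first letters. In particular, $|U| = \|U\| = |V| = \|V\| = 5\lambda$, so $o \in A_U \cap A_V$. Since $\tau A_V = A_U$, we have $\tau o \in A_U$ and $\tau^{-1}o \in A_V$.

Suppose $|\tau| \fin \lambda$. Then there is an integer $k$ such that $\sigma = U^k\tau$ satisfies $\sigma o \in [o,Uo]$. So $U = \sigma \circ \sigma'$ for some $\sigma'$, and $V = \sigma^{-1}U\sigma = \sigma'\sigma$. Since $|V| = |U|$, we get $V = \sigma' \circ \sigma$. Thus the infinite word $V$ is a cyclic permutation of $U$.

Regard $U$ and $V$ as cyclic sequences of five syllables of length $\lambda$. If $|\sigma|$ is an integer multiple of $\lambda$, then the sequence $aabab$ is a cyclic permutation of $aaabb$, which is false. Otherwise there is $\alpha$ with $0 < \alpha < \lambda$ such that the syllables of $V$ are obtained as follows: for each two cyclically consecutive syllables of $U$, take the terminal segment of length $\lambda - \alpha$ of the first, followed by the initial segment of length $\alpha$ of the second. All four combinations $aa$, $ab$, $bb$, $ba$ occur in $U$. They give four different words, because $a$ and $b$ differ in their last letters and in their first letters. But $V$ has only two different syllables. This contradiction shows that $\lambda \ll |\tau|$.

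It follows that $[o,\tau o]$ contains one of the segments $[o,U^{\pm 1}o]$, and $[o,\tau^{-1}o]$ contains one of $[o,V^{\pm 1}o]$. For all choices of signs $c(U^{\pm 1},V^{\pm 1}) \leq 2\lambda$. Hence $c(\tau,\tau^{-1}) \leq 2\lambda$, and $\|\tau\| \geq |\tau| - 4\lambda$ by (T1).
\end{proof}

In the opposite direction we use Bass' construction of trees from graphs of groups \cite[Sections 3 and 4]{B}. Regularity for a single stable letter is treated in \cite[Section 5]{KMRS}. We recall the construction, since we need to add several stable letters at the same height.

\begin{lemma}
\label{le:glue}
Let $H$ have a regular free length function in $\MZ^k$. Let $U_1,V_1,\ldots,$ $U_q,V_q$ be elements of $H$, each of which generates its own centralizer, and suppose that these $2q$ subgroups are pairwise non-conjugate. Suppose also that for each $i$ the lengths $\|U_i\|$ and $\|V_i\|$ are equal and have height $k$. Then
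$$G = \langle H, s_1, \ldots, s_q \mid s_i^{-1}U_is_i = V_i \rangle$$
has a regular free length function in $\MZ^{k+1}$ for which every $\|s_i\|$ has height $k+1$.
\end{lemma}
\begin{proof}
Let $X$ be the $\MZ^k$-tree spanned by $Ho$. By the assumption on heights, the axes of $U_i$ and $V_i$ in $X$ are isometric to $\MZ^k$. The axes of non-commuting elements $f,g$ do not share a segment of length $\|f\| + \|g\|$ (see \cite[Lemma 1]{KMRS}). So the axes of distinct conjugates of the $2q$ elements have no end in common.

Place a copy $gX$ of $X$ at each vertex $gH$ of the Bass--Serre tree of $G$. The stabilizer $\langle U_i \rangle$ of the edge from $H$ to $s_iH$ preserves the lines $A_{U_i} \subset X$ and $s_iA_{V_i} \subset s_iX$, and $U_i$ translates them by the same amount. Identify these lines with $\MZ^k \times \{0\}$ and $\MZ^k \times \{1\}$ in $\MZ^{k+1}$, so that $U_i$ acts on their union as the translation by $(\|U_i\|,0)$. This joins an end of $X$ to an end of $s_iX$. Extend the joining $G$-equivariantly.

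No end is used twice. So two points in different copies are connected by the path which follows the Bass--Serre tree and crosses each intermediate copy along the line between two different ends. The lengths of these paths make the union of the copies a $\MZ^{k+1}$-tree, on which $G$ acts by isometries \cite{B}.

A non-trivial element of a conjugate of $H$ is hyperbolic on the corresponding copy. Every other non-trivial element, in particular $s_i$, is hyperbolic on the Bass--Serre tree, and so has translation length of height $k+1$. Thus the action is free. Joining ends creates no new directions at any point, so every branch point is a branch point of some copy $gX$. These all lie in $Go$. Hence the length function based at $o$ is regular.
\end{proof}

\subsection{Main construction}

We use the following case of the Bestvina--Feighn combination theorem \cite{BF1} (see also \cite{KM}). If $H$ is a torsion-free hyperbolic group and finitely many elements $U_i,V_i$ generate pairwise non-conjugate maximal cyclic subgroups of $H$, then $\langle H, s_i \mid s_i^{-1}U_is_i = V_i\rangle$ is torsion-free and hyperbolic. Recall also that a maximal cyclic subgroup of such a group $H$ is the centralizer of its generator.

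\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\Sigma_j$ be the system of Theorem \ref{th:system}, and let $F$, $(U_i,V_i)$ and $W$ be obtained from it by Proposition \ref{pr:pairs}. Put
$$H_2 = \langle F, s_1, \ldots, s_q \mid s_i^{-1}U_is_i = V_i \rangle.$$
Write $a_1 = a$ and $b_1 = b$, and let $\tau_1$ be the stable letter of the third pair in (\ref{eq:pairs}).

Suppose that $H_k$ and $\tau_{k-1} \in H_k$ have been defined, where $2 \leq k < n$. Let $H_{k+1}$ be the HNN-extension of $H_k \ast F(a_k,b_k)$ with four stable letters. Three of them correspond to the pairs (\ref{eq:pairs}) written in $a_k,b_k$, and the fourth corresponds to the pair $(a_k,\tau_{k-1})$. Let $\tau_k$ be the stable letter of the third pair. Finally, put
$$G_j = H_n, \qquad W_j = W \cup \{a_k,b_k \mid 1 \leq k < n\}.$$
The presentation and the set $W_j$ are computable from $j$, and the elements of $W_j$ are non-trivial in $G_j$.

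The element $\tau_{k-1}$ is not a proper power, since its exponent sum defines a homomorphism to $\MZ$. The element $a_k$ and the six words (\ref{eq:pairs}) lie in the other free factor, where they generate pairwise non-conjugate maximal cyclic subgroups. Together with Proposition \ref{pr:pairs}(1), this shows that the combination theorem applies at every step. So all the groups $H_k$ are torsion-free and hyperbolic.

\smallskip
(1) Let $j \in S$. We show by induction that $H_k$ has a regular free length function in $\MZ^k$ for which $\|\tau_{k-1}\|$ has height $k$. For $k = 2$ this follows from Theorem \ref{th:system}(1), Proposition \ref{pr:pairs}(2) and Lemma \ref{le:glue}. For the inductive step, give both $a_k$ and $b_k$ the weight $\|\tau_{k-1}\|$. Adding the lengths of syllables defines a regular free length function on $H_k \ast F(a_k,b_k)$ with values in $\MZ^k$ (see \cite[Section 2.2]{KMRS}). In each of the four pairs the translation lengths are equal and have height $k$, so Lemma \ref{le:glue} applies.

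\smallskip
(2) Let $\phi$ be a homomorphism from $G_j$ to a group acting freely on a $\Lambda$-tree, and suppose that $1 \notin \phi(W_j)$. We have to prove that $j \in S$. Conjugate elements have equal translation lengths. So, by Proposition \ref{pr:pairs}(3), for a suitable base point $\phi$ restricts to a solution of $\Sigma_j$ over $\Lambda$, and
\begin{equation}
\label{eq:small}
|\phi(y)| \leq \|\phi(a_1)\| \qquad (y \in Y).
\end{equation}
If $\Lambda$ is rational then $j \in S$ by Theorem \ref{th:system}(2).

Suppose that $\Lambda$ has rank at most $n$. By Lemma \ref{le:jump}, $\|\phi(a_k)\| \ll \|\phi(\tau_k)\|$ for $1 \leq k < n$. Also, $\|\phi(a_k)\| = \|\phi(\tau_{k-1})\|$ for $2 \leq k < n$. Hence we have a chain of $n$ elements
$$\|\phi(a_1)\| \ll \|\phi(\tau_1)\| \ll \cdots \ll \|\phi(\tau_{n-1})\|.$$
It follows that the convex subgroup $\Lambda_1 = \{x \in \Lambda \mid x \fin \|\phi(a_1)\|\}$ is Archimedean. By (\ref{eq:small}), the length function on $\phi(F(Y))$ takes its values in $\Lambda_1$. So $\Sigma_j$ has a solution over $\Lambda_1$, and $j \in S$ by Theorem \ref{th:system}(2).
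\end{proof}

\begin{proof}[Proof of Corollary \ref{co:main}]
If $\Lambda$ has finite rank, let $n$ be this rank. In the remaining cases let $n = 2$. Since $\Lambda$ contains an ordered copy of $\MZ^n$, every group with a regular free length function in $\MZ^n$ belongs to $\mathcal K$. This is also true for the two classes in the last sentence of the corollary. Apply Theorem \ref{th:main} to a recursively enumerable set $S$ which is not recursive. Then $G_j \in \mathcal K$ if and only if $j \in S$, which proves (1).

Let $\langle X \mid R_j \rangle$ be the presentation of $G_j$, and consider the universal sentence
$$\forall X\ \Big(\bigwedge_{r \in R_j} r(X) = 1 \ \rightarrow \bigvee_{w \in W_j} w(X) = 1\Big).$$
If $j \notin S$, it holds in every group from $\mathcal K$. If $j \in S$, it fails in $G_j \in \mathcal K$. This proves (2).
\end{proof}

\end{document}
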